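\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\D}{{\cal D}}
\newcommand{\OO}{{\cal O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\reg}{reg}
\begin{document}

\title{Regularity and Betti numbers of line configurations in $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
By a theorem of Schenck, the module of derivations tangent to a configuration of $d$ lines in $\PP^2$ has Castelnuovo-Mumford regularity at most $d-2$. We replace this inequality by an exact list: for each Poincar\'e polynomial we find all values of the regularity. We also prove a converse to the bound. Every rank two bundle on $\PP^2$ which is not stable, has $c_1=1-d$ and is $(d-2)$-regular has the cohomology table of a configuration of $d$ lines. In two explicit ranges the same holds for the graded Betti numbers, and every bundle which is not stable enters one of these ranges after a twist.
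\end{abstract}

\section{Introduction}

In this paper we ask how much can be added to the regularity bound for line configurations. Let $\A$ be an essential arrangement of $d$ lines over a field of characteristic zero. Let $D_0$ be the module of syzygies on its Jacobian ideal, and $\D$ the associated two bundle. Using elementary modifications, Schenck \cite{sch} proved that $\reg\D\le d-2$, with equality for generic arrangements, and deduced numerical constraints on the free resolution of $D_0$.

For fixed $d$, the Poincar\'e polynomial is equivalent to the number $\omega=\sum_p\binom{m_p-1}{2}$, where $m_p$ counts the lines through an intersection point $p$. We show that there is an arrangement with given $d$, $\omega$ and regularity $r$ if and only if $r\le d-2$ and
$$\omega=r(d-2-r)+\binom{j+1}{2}+i$$
for integers $0\le i\le j\le 2r-d+1$ with $i\le\binom{2r-d+1-j}{2}$. For bundles which are not stable we go further, and show that Schenck's bound is the only constraint on the Hilbert function of $D_0$. Under either of two additional inequalities it is the only constraint on the graded Betti numbers. All our configurations are defined over $\Q$.

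In \S2 we fix notation. In \S3 we prescribe the Betti numbers (Theorem~\ref{betti}). In \S4 we build the configurations which lie on the boundary of the list above, and in \S5 we prove that the list is exact (Theorem~\ref{main}). We end with the consequences for Terao's conjecture, and with what remains open.

\section{Free resolutions and line configurations}

Let $S=K[x,y,z]$, with char $K=0$. We write $[p,q]$ for the set of integers from $p$ to $q$. The {\it excess} of a line $H\in\A$ is
$$e(H)=\sum_{p\in H}(m_p-2),$$
so $H$ carries $d-1-e(H)$ intersection points. If $\A'=\A-H$, then $\omega(\A)=\omega(\A')+e(H)$. We need three results of \cite[\S\S2--3]{sch}.

\begin{thm}[Schenck]\label{schenck}
\begin{enumerate}
\item We have $c_1(\D)=1-d$, $c_2(\D)=\binom{d-1}{2}-\omega$, and $\pi(\A,t)=(1+t)(1+(d-1)t+c_2(\D)t^2)$.
\item For $H\in\A$ there is an exact sequence
\begin{equation}\label{mod}
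0\longrightarrow\D'(-1)\longrightarrow\D\longrightarrow\OO_H(e(H)+2-d)\longrightarrow0.
\end{equation}
\item $\reg\D\le d-2$.
\end{enumerate}
\end{thm}

For any two bundle on $\PP^2$ with $c_1=1-d$, the module of twisted global sections has a minimal free resolution
\begin{equation}\label{res}
0\longrightarrow\bigoplus_{i=1}^{m-2}S(-\beta_i)\longrightarrow\bigoplus_{i=1}^{m}S(-\alpha_i),
\end{equation}
where we list the $\alpha_i$ and the $\beta_i$ in nondecreasing order. For $\D$ this module is $D_0$. Minimality forces $\beta_i>\alpha_{i+2}$, see \cite{bs}.

\begin{defn}
A table $(\alpha,\beta)$ with $m\ge2$ is {\it admissible} for $d$ if
$$\sum\alpha_i-\sum\beta_i=d-1,\qquad \alpha_{i+2}<\beta_i\le d-1,\qquad\alpha_m\le d-2.$$
\end{defn}

Thus the table of an arrangement is admissible, and the only condition which does not hold for every bundle is the regularity bound. For an admissible table put
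$$a=d-1-\alpha_2,\quad b=d-1-\alpha_1,\quad s_i=d-1-\beta_i,\quad u_i=\beta_i-\alpha_{i+2},\quad u=\sum u_i.$$
Then
$$1\le a\le b,\qquad a+b+u=d-1,\qquad s_1\ge s_2\ge\cdots\ge0,\qquad s_i+u_i\le a.$$
Let $E$ be the union, as a multiset, of the intervals $[s_i,s_i+u_i-1]$. It has $u$ elements, all in $[0,a-1]$.

\begin{lem}\label{num}
If $\A$ has table $(\alpha,\beta)$, then
$$\omega=\binom a2+\binom b2+\sum_{e\in E}e.$$
The regularity is $b$ if $E$ is empty, and $d-2-\min E$ otherwise.
\end{lem}

\begin{proof}
From (\ref{res}), $c_1^2-2c_2=\sum\alpha_i^2-\sum\beta_i^2=a^2+b^2+u+2\sum e$. By Theorem~\ref{schenck} this equals $d-1+2\omega$. The regularity is $\alpha_2$ if $m=2$, and $\beta_{m-2}-1$ otherwise.
\end{proof}

The arrangements we construct all contain the line at infinity $z=0$, and we describe the other lines in affine coordinates $x,y$. A {\it class} is the set of lines of $\A$ in one direction. A line is {\it oblique} if it is neither horizontal nor vertical. We identify $D_0$ with the module of derivations $\theta$ tangent to $\A$ such that $\theta(z)=0$. Tangency to a class of lines $\ell=\mbox{const}$ then means that $\theta(\ell)$ vanishes on the class. With $b$ vertical lines $f=0$, $a$ horizontal lines $g=0$, and no oblique lines, $D_0$ is free on $f\partial_x$ and $g\partial_y$.

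\section{Betti numbers and stability}

The bundle (\ref{res}) fails to be stable exactly when $2\alpha_1\le d-1$. Put $\varepsilon=\sum(\beta_i-\alpha_{i+2}-1)$.

\begin{thm}\label{betti}
Let $(\alpha,\beta)$ be admissible for $d$. Suppose that either
\begin{enumerate}
\item $2\alpha_1\le d-1$ and $\alpha_1+\alpha_2+\alpha_m\le2d-2$, or
\item $2\alpha_1+3\varepsilon\le d-1$.
\end{enumerate}
Then there is an arrangement of $d$ lines over $\Q$ for which $(\ref{res})$ is the minimal free resolution of $D_0$.
\end{thm}

The arrangement will have $b$ vertical lines, $a$ horizontal lines, and {\it blocks} $B_1,\ldots,B_{m-2}$. The block $B_i$ consists of $u_i$ parallel oblique lines, with equation $h_i$. Each oblique class will be a union of consecutive blocks. Let $U_i$ be the number of lines in the blocks which precede $B_i$ in its class, and put $n_i=s_i-U_i$. Along a class the $n_i$ strictly decrease. Call an affine point {\it bare} if it lies on a block and on a horizontal line of $\A$, but on no vertical line of $\A$.

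\begin{lem}\label{filt}
Suppose that no affine point lies on two oblique lines and a third line. Suppose also that each line of $B_i$ has exactly $a-n_i$ bare points, and that some form $G_i$ of degree $a-n_i$, prime to $h_i$, vanishes at the bare points of $B_i$ and of the preceding blocks of its class. Then $(\ref{res})$ is the minimal free resolution of $D_0$.
\end{lem}

\begin{proof}
Let $\A_i$ be obtained by deleting the blocks after $B_i$, and put
$$D^i=h_{i+1}\cdots h_{m-2}\,D_0(\A_i).$$
These modules form an increasing filtration of $D_0$. The module $D^0$ is free, with generators in degrees $a+u=\alpha_1$ and $b+u=\alpha_2$.

For $\theta\in D_0(\A_i)$ write $\theta(x)=Af$, and send $\theta$ to $A$ mod $h_i$. Let $x-\lambda y$ give the direction of $B_i$. If $h_i$ divides $A$, then it divides both $\theta(x)$ and $\theta(x-\lambda y)$. So the kernel of the map is $h_iD_0(\A_{i-1})$.

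Let $F$ be the product of the equations of the earlier oblique classes. The curves $h_i=0$ and $FG_i=0$ meet transversally, in affine double points of $\A_i$ at which $f\ne0$. Since $\theta$ vanishes at these points, $A\in(h_i,FG_i)$.

Conversely, let $h$ be the equation of the class of $B_i$ in $\A_i$. The form $G_if$ vanishes on the reduced complete intersection $g=h=0$, so $G_if\equiv A'g$ mod $h$ for some $A'$. Then
$$F\,(G_if\,\partial_x+\lambda^{-1}A'g\,\partial_y)\in D_0(\A_i).$$
Hence the image is generated by $FG_i$, and $D^i/D^{i-1}$ is a copy of $S/(h_i)$ generated in degree
$$b+(a-n_i)+(u-U_i-u_i)=d-1-s_i-u_i=\alpha_{i+2}.$$
The filtration now gives a resolution of the form (\ref{res}). Its $i$th relation has degree $\beta_i$ and involves only generators of degree at most $\alpha_{i+2}$, so the resolution is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{betti}]
In the first case we put all the blocks in one class. The second hypothesis gives $n_i\ge d-1-\alpha_m-u\ge0$. Partition $[1,a+u]$ into a set $P$ of size $a$ and sets $Q_i$ of size $u_i$, so that each element of $Q_i$ is smaller than exactly $n_i$ elements of $P$. Take the lines
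$$x\in[1,b],\qquad y\in P,\qquad B_i:\ y-x\in Q_i.$$
Since $b\ge\alpha_1=a+u$, the point $y=p$, $y-x=q$ is bare exactly when $p<q$. Lemma~\ref{filt} applies, with $G_i$ the equation of the lowest $a-n_i$ horizontal lines.

In the second case the horizontal lines are $y\in[1,a]$. Let $W_i$ be the sum of $u_j-1$ over the blocks $B_j$ which precede $B_i$ in its class. We go through the blocks in order. The block $B_i$ joins the current class if this gives
\begin{equation}\label{fit}
n_i\ge W_i+u_i-1,
\end{equation}
and otherwise it starts a new class. If (\ref{fit}) fails even then, that is if $s_i<u_i-1$, it forms a class by itself.

Each class gets its own general coordinate $\xi=px+q$ and its own vertical lines. Its lines have the form $\xi-y=c$ with $c\in\Z$. Such a line meets the horizontal lines at $\xi\in[c+1,c+a]$.

Suppose first that (\ref{fit}) holds throughout the class, and let $s$ be the value of $s_i$ on its first block. For $B_i$ take
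$$c\in[c_i,c_i+u_i-1],\qquad c_i=s-n_i+W_i.$$
These intervals are disjoint and increase with $i$, and by (\ref{fit}) they lie in $[0,s]$. Take the vertical lines $\xi\in[1,s]$, together with $\xi=c+a$ for each $c$ which is not the first of its block. Recall that $a>s$. The line $c$ of $B_i$ meets the horizontal lines on exactly
$$(s-c)+W_i+(c-c_i)=n_i$$
of these vertical lines. Its bare points occur at those $\xi\in[s+1,c_i+a]$ which were not chosen. This set is the same for all lines of $B_i$ and grows with $i$, so it defines $G_i$.

If the class is a single block with $s_i<u_i-1$, take the vertical lines $\xi\in[1,s_i]$, with equation $f_0$, and let $c\in[1-u_i,0]$. As $s_i+u_i\le a$, the form $g$ vanishes on the reduced complete intersection $f_0=h_i=0$. So $g\equiv G_if_0$ mod $h_i$, and this $G_i$ has the required properties.

Consider three lines with distinct directions. Unless they are a horizontal line together with a vertical and an oblique line chosen for one class, some parameter $q$ moves exactly one of them. So for general parameters there are no further triple points.

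It remains to count the vertical lines. Consider a class with $U$ lines, first block $B_i$, and $\sum(u_j-1)=W$. It uses at most $s_i+W$ vertical lines. If the next class starts with $B_l$, then $s_l\le U+W+u_l-1$, either because (\ref{fit}) failed or because $s_l\le s_i<W$. So the total is at most
$$s_1+u+3\varepsilon\le\alpha_1+3\varepsilon\le b.$$
Add general vertical lines until there are $b$ of them, and apply Lemma~\ref{filt}.
\end{proof}

\begin{cor}\label{hilb}
Let $V$ be a two bundle on $\PP^2$ which is not stable, with $c_1(V)=1-d$.
\begin{enumerate}
\item There is an arrangement of $d$ lines with $h^i(\D(n))=h^i(V(n))$ for all $i$ and $n$ if and only if $\reg V\le d-2$.
\item If $\reg V\le d-2$ and $5\alpha_1\le d-1$, the arrangement can be chosen with the graded Betti numbers of $V$.
\item For all $n\gg0$, $V(-n)$ has the graded Betti numbers of a line arrangement.
\end{enumerate}
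\end{cor}

\begin{proof}
For (1), replace each pair $(\alpha_{i+2},\beta_i)$ by the pairs $(n,n+1)$ with $\alpha_{i+2}\le n<\beta_i$. The new table is admissible, has $\varepsilon=0$, and gives the same Hilbert function. The Hilbert function determines $h^2$ by Serre duality, and then $h^1$ by Riemann-Roch. For (2), note that $\varepsilon\le u<\alpha_1$. For (3), the twist adds $n$ to each $\alpha_i$ and $\beta_i$, and $2n$ to $d$. So for large $n$ the first case of the theorem applies.
\end{proof}

Free and nearly free curves with prescribed exponents were constructed by Dimca and Sticlaru \cite{dsexp}. Migliore and Nagel \cite{mn} compute the Betti numbers of arrangements in which no line carries two points of multiplicity at least three. The idea of realizing a table by a staircase of points in a grid comes from the lifting of monomial ideals \cite{ggr}. The additional problem here is to cover the rest of the grid with few concurrent lines.

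\section{Elementary modifications and rigidity}

Fix $k\ge0$. Call $\A$ {\it rigid} if $H^1(\D(k-1))=0$. By Serre duality this is equivalent to $H^1(\D(d-3-k))=0$. Call $\A$ {\it tight} if it is rigid and $\omega=k(d-2-k)$. Twisting (\ref{mod}) by $d-3-k$ gives the following lemma; compare \cite[Proposition 4.3]{ads}.

\begin{lem}\label{add}
Adding a line of excess at least $k$ preserves rigidity. Adding a line of excess $k$ preserves tightness.
\end{lem}

Let $\Gamma$ consist of the line at infinity and the lines $x\in[0,k]$, $y\in[0,k-1]$. It is free and has $\omega=k^2$, so it is tight. The aim of this section is:

\begin{prop}\label{tight}
For every $n\ge1$ there is a tight arrangement over $\Q$ consisting of $\Gamma$ and $n$ oblique lines, one of which has excess $k$.
\end{prop}

For $k=0$ general lines will do, so let $k\ge1$. A {\it ladder} for $\A$ is a sequence of parallel lines $L_k,\ldots,L_0$, in a direction not occurring in $\A$, such that $L_v$ has excess $v$ in $\A\cup\{L_v\}$. We can always take $L_0$ general. If the lines are added in this order, each has excess $k$ when it is added. The first ladder below is a variant of the one used in \cite{ads}.

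The following observation is the checkerboard pattern of the Padua interpolation points \cite{padua}.

\begin{lem}\label{check}
Let $\varphi,\psi$ be affine coordinates, and consider the grid on which $\varphi$ takes $k+1$ and $\psi$ takes $k$ consecutive integer values. Among the lines $\varphi+\psi=c$ with $c$ of a fixed parity, exactly one contains $v$ grid points, for each $v\in[1,k]$.
\end{lem}

\begin{proof}
The $2k$ consecutive diagonals have $1,2,\ldots,k,k,\ldots,2,1$ points.
\end{proof}

We also use the following consequence of successive division.

\medskip\noindent$(*)$ {\it If a polynomial of degree less than $k$ vanishes at $k,k-1,\ldots,k-l+1$ points on $l$ parallel lines respectively, then it vanishes on these lines. For $l=k$ it is zero.}\medskip

To test rigidity, choose for each class $C$ a linear form $\ell_C$ in $x,y$ giving its direction. Then $\D$ is the kernel of
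$$\OO^2\longrightarrow\bigoplus_C\OO_C,\qquad\theta\longmapsto(\theta(\ell_C))_C.$$
Let ${\cal M}$ be the image, and call a section of ${\cal M}(k-1)$ a {\it motion}. Thus $\A$ is rigid if and only if every motion comes from a global $\theta$. A motion is represented by polynomials $g_C(x,y)$ of degree less than $k$, and it restricts to a motion of any subarrangement. At an affine point, the values of the $g_C$ for the classes through that point satisfy every linear relation satisfied by the corresponding $\ell_C$.

We prove Proposition~\ref{tight} in three ranges.

\begin{lem}\label{small}
Proposition~\ref{tight} holds for $n\le4k+2$.
\end{lem}

\begin{proof}
Let $G$ be the $k$ lines $x+y=c$, $c$ even, which meet the grid of $\Gamma$. Let $G'$ be the $k$ lines $x-y=c$, $c$ odd, which meet it. At a point of $G\cap G'$ neither coordinate is an integer. By Lemma~\ref{check}, $G$ and $G'$ are successive ladders, with $L_0$ omitted. We find two more.

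Let $c$ be even. The line $3x+y=c$ meets $\Gamma\cup G$ where $3x\in\Z$, and meets $G'$ where $4x$ is odd. Its excess therefore comes only from points with $x\in\Z$. It meets the vertical lines, $G$, and the horizontal lines at the following integer values of $x$:
$$X=[0,k],\qquad U=[c/2-k+1,\,c/2],\qquad V=\{x\in\Z:\ 0\le c-3x<k\}.$$
The excess is $|X|+|U|+|V|-|X\cup U\cup V|$.

Let $v\in[0,k]$, and take $c=2v-2$ or $c=4k-2v$. Then $|X\cap U|=v$. The set $X\cup U$ is $[v-k,k]$ or $[0,2k-v]$, and in both cases it contains $V$. So the excess is $v+|V|$. Let $\kappa$ be the integer nearest to $k/3$. Then $|V|=\kappa$ unless $c\equiv1-k$ mod $3$. The two values of $c$ have sum $4k-2\not\equiv2(1-k)$, so one of them gives excess $v+\kappa$.

To get the values below $\kappa$, start from such a $c$ with $v=0$ and move it away from the grid in steps of $6$. Then $X$ is disjoint from $U\cup V$, and the excess is $|U\cap V|$. At each step the intervals $U$ and $V$ shift by $3$ and by $2$. So the excess changes by at most one, and it is eventually zero. This gives a ladder.

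The reflection $x\mapsto k-x$ for $k$ odd, or $y\mapsto k-1-y$ for $k$ even, preserves $\Gamma$ and exchanges $G$ and $G'$. It carries our ladder to a ladder of lines $3x-y=c$ with $c$ odd. Lines of the two ladders meet where $6x$ is odd, and such points are not on $\Gamma\cup G\cup G'$. So both ladders can be added, for a total of $4k+2$ oblique lines.
\end{proof}

\begin{lem}\label{middle}
Proposition~\ref{tight} holds for $4k+3\le n\le5k+3$.
\end{lem}

\begin{proof}
Let $i,j\in[0,3]$, to be chosen below, and put
$$(t_1,t_2,t_3)=(k-1,\,k-1+i,\,k-1+j),\qquad N=t_1+t_2+t_3+k-1.$$
We require $3\nmid N$. Take affine coordinates $\varphi_1,\varphi_2$, define $\varphi_3$ by $\varphi_1+\varphi_2+\varphi_3=N/3$, and put $\psi_l=\varphi_l+2\varphi_{l+1}$, with indices mod $3$. Consider the six classes
$$\varphi_l\in[0,k],\qquad\psi_l\in[t_l,t_l+k-1],$$
and the further form
$$\chi=\psi_2-\varphi_1=2\psi_1+5\varphi_3-N.$$
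The seven directions are distinct. The classes of $\varphi_1$ and $\psi_1$ form a copy of $\Gamma$, and there are $4k+2$ other lines.

Write the seven forms as integer combinations of $\varphi_1,\varphi_2,\varphi_3$. Suppose three of them have coefficient vectors which are independent mod $3$. Then they are never integers at the same point, for otherwise all the $\varphi_l$, and hence $N/3$, would have denominator prime to $3$. Mod $3$ the vectors are $e_l$, $e_l-e_{l+1}$ and $-e_1+e_2-e_3$. The only dependent triples are
$$\{\varphi_l,\varphi_{l+1},\psi_l\},\qquad\{\psi_1,\psi_2,\psi_3\},\qquad\{\chi,\varphi_1,\psi_2\},\qquad\{\chi,\varphi_3,\psi_1\}.$$

On the grid of $\varphi_l$ and $\psi_l$ we have $-1\le\psi_l-\varphi_l\le2k+1$. So the class of $\varphi_{l+1}$ contains all the even diagonals of this grid. Also $\sum(\psi_l-t_l)=k-1$. Hence each of the four dependent triples of classes meets in $1,2,\ldots,k$ points on $k$ parallel lines, and
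$$\omega=3\binom{k+1}{2}+3\binom k2+4\binom{k+1}{2}=k(5k+2).$$
By $(*)$, a motion satisfies $g_{\psi_l}=g_{\varphi_l}+2g_{\varphi_{l+1}}$ and $\sum g_{\psi_l}=0$ identically. So $\sum g_{\varphi_l}=0$, and the motion comes from the $\theta$ with $\theta(\varphi_l)=g_{\varphi_l}$. As $d=6k+4$, the arrangement is tight.

It remains to find a ladder. For $c\in\Z$, the line $\chi=c$ has excess $N_1(c)+N_2(c)$, where $N_1$ and $N_2$ count its points on the grids of $(\varphi_1,\psi_2)$ and $(\varphi_3,\psi_1)$. For $v\in[0,k]$ we have $N_1(c)=v$ at
$$c=i-2+v\qquad\mbox{and}\qquad c=2k-1+i-v.$$
Assume $2\le2i+j\le6$. For these $c$ and all $\psi_1\in[k-1,2k-2]$ we have $0\le c+N-2\psi_1\le5k+4$. So $N_2(c)$ is the number of such $\psi_1$ with $2\psi_1\equiv c+N$ mod $5$. This is the integer $\kappa$ nearest to $k/5$, unless $c+N$ lies in a set $T$ of at most two residues mod $5$. The set $T$ depends only on $k$.

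The two values of $c+N$ have sum $10k-11+2(2i+j)$. Since $|T+T|\le3$, we can choose $2i+j\in[2,6]$ so that this sum is not in $T+T$. Each value of $2i+j$ in $[2,6]$ comes from two pairs $(i,j)\in[0,3]^2$ with consecutive sums $i+j$, so we can also arrange that $3\nmid N$.

Every excess $v+\kappa$ now occurs. For the smaller values, start from $v=0$ and move $c$ outwards in steps of $5$. Then $N_1$ stays zero, while $N_2$ changes by at most one at each step and is eventually zero.
\end{proof}

In the last range we add whole classes in general position. Put
$$p=\lceil(k+1)/2\rceil,\quad p'=\lfloor(k+1)/2\rfloor,\quad q=\lceil k/2\rceil,\quad q'=\lfloor k/2\rfloor.$$

\begin{lem}\label{rolle}
Let $\B$ be a real tight arrangement with classes $P$ and $Q$ of $p$ and $q$ lines. Add a new class $Z$ of $k+1$ lines, add $p'$ lines to $P$, and add $q'$ lines to $Q$. Suppose that:
\begin{enumerate}
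\item In each of $P$ and $Q$, the new lines all lie on one side of all the old ones.
\item In each of $P$ and $Q$, the $l$th new line passes through $k+1-l$ affine triple points, each lying on $Z$ and on a fixed class of $\B$ other than $P$ and $Q$.
\item All other affine intersection points on new lines are double.
\end{enumerate}
Then the resulting arrangement is tight.
\end{lem}

\begin{proof}
Since $pp'+qq'=\binom{k+1}{2}$, the number $\omega$ increases by
$$\binom{k+1}{2}+p'(p+k)+q'(q+k)=k(k+1+p'+q'),$$
as required.

Take a real motion. As $\B$ is rigid, we may subtract a global $\theta$ and assume that the motion vanishes on $\B$. At the triple points on the new lines of $P$ we then have $g_P=\lambda g_Z$, for a constant $\lambda\ne0$. By $(*)$, $g_P-\lambda g_Z$ vanishes on these lines. The same holds for $Q$. So it suffices to show that $g_Z=0$.

Suppose not. In the coordinates $\xi=\ell_P$, $\eta=\ell_Q$, let $\xi^i\eta^j$ be a monomial of top degree in $g_Z$, so that $i+j<k$. Assume first that $i\le j$. Then $i<p'\le p$. Let $A(\xi)$ and $B(\xi)$ be the coefficients of $\eta^j$ in $g_P$ and $\lambda g_Z$. Then $\deg A\le k-1-j$ and $\deg B=i$.

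The polynomial $A$ has $p$ zeros in one interval, and $A-B$ has $p'$ zeros in a disjoint interval. By Rolle's theorem, $A^{(i+1)}=(A-B)^{(i+1)}$ has at least $k-1-2i$ zeros. Its degree is at most $k-2-i-j$, which is smaller, so it vanishes. Hence $\deg A\le i<p$ and $A=0$. But then $B$ has $p'>i$ zeros, a contradiction.

If $j<i$, then $j<q'\le q$, and we argue in the same way with $Q$. The $(j+1)$st derivative has at least $k-2-2j$ zeros, and its degree is again at most $k-2-i-j$, which is smaller.
\end{proof}

\begin{lem}\label{large}
Proposition~\ref{tight} holds for $n\ge5k+3$.
\end{lem}

\begin{proof}
Keep the notation of Lemma~\ref{small}. Let $\B_0$ consist of $\Gamma\cup G\cup G'$, the first $p$ lines of the ladder $3x+y=c$, and the first $q$ lines of the ladder $3x-y=c$. It is tight. The forms
$$y,\qquad w=(x+y)/2,\qquad w'=(x-y-1)/2$$
take $k$ consecutive integer values on the horizontal lines, on $G$ and on $G'$ respectively. For $\nu\ge1$ put
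$$z_\nu=(2^\nu-1)x-2^\nu y/3+\gamma_\nu,$$
where the $\gamma_\nu$ are general rational numbers, each large compared with its predecessors. Let $Z_\nu$ be the class $z_\nu\in[0,k]$.

For $\sigma\in\{\pm y,\pm w,\pm w'\}$, let $\Lambda_\nu(\sigma)$ be the $k$ lines $z_\nu+\sigma=c$ of Lemma~\ref{check}, ordered by decreasing number of grid points. We take $c$ even for $\sigma=y,w,w'$, and odd for their negatives.

We claim that, among $\B_0$ and all these lines, the only new concurrent affine triples consist of a line of $Z_\nu$, a line of $\Lambda_\nu(\sigma)$, and a line of the class of $\sigma$. Each line involves at most one parameter, and in a concurrent triple no parameter can occur just once. So two or three of the lines have the form $z_\nu+\sigma=c$ with the same $\nu$, where $\sigma=0$ is now allowed.

If all three have this form, then concurrence for general $\gamma_\nu$ forces the linear parts of the three $\sigma$ to be collinear. The six nonzero ones are the vertices of a convex hexagon. So the triple is $\{0,\sigma,-\sigma\}$, and this is excluded by parity.

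If two have this form, say with $\sigma$ and $\sigma'$, then their common point moves with $\gamma_\nu$ along a line on which $\sigma-\sigma'$ is an integer. This line must belong to $\B_0$. The case $\sigma'=0$ is the one claimed. If $\sigma'=-\sigma$, then $2\sigma$ is odd, so the line is not in $\B_0$. Up to sign, the remaining differences are
$$y-w=-w'-\tfrac12,\quad y+w'=w-\tfrac12,\quad w+w'=x-\tfrac12,\quad w-w'=y+\tfrac12,$$
together with $y+w$ and $y-w'$. The first four are not integers on the parallel lines of $\B_0$, and the directions of the last two do not occur in $\B_0$. This proves the claim.

On linear parts we have
$$z_1+y=\tfrac13(3x+y),\qquad z_1-w'=\tfrac16(3x-y),$$
$$z_{\nu+1}+y=2(z_\nu+w),\qquad z_{\nu+1}-y=2(z_\nu+w').$$
To compare directions, label $\lambda x+\mu y$ by $\lambda/(\lambda+3\mu)$. The labels of $\B_0$ are $1,0,\frac14,-\frac12,\frac12,\infty$. The labels of $z_\nu$, $z_\nu+w$, $z_\nu+w'$, $z_\nu-w$ are
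$$1-2^\nu,\qquad\frac{2^{\nu+1}-1}{2},\qquad\frac{1-2^{\nu+1}}{4},\qquad\frac{3-2^{\nu+1}}{6}.$$
All these labels are distinct.

Form $\B_1$ from $\B_0$ by adding $Z_1$, the first $p'$ lines of $\Lambda_1(y)$, and the first $q'$ lines of $\Lambda_1(-w')$. Given $\B_\nu$, first add the first $p$ lines of $\Lambda_\nu(w)$ and the first $q$ lines of $\Lambda_\nu(w')$. Then form $\B_{\nu+1}$ by adding $Z_{\nu+1}$, the first $p'$ lines of $\Lambda_{\nu+1}(y)$, and the first $q'$ lines of $\Lambda_{\nu+1}(-y)$. The size of the $\gamma_\nu$ gives the first hypothesis of Lemma~\ref{rolle}, and the claim gives the other two. By Lemmas~\ref{add} and~\ref{rolle}, every $\B_\nu$ is tight.

For $\nu\ge1$, $\B_\nu$ has $5k+2+(\nu-1)(3k+2)$ oblique lines. Each of $\Lambda_\nu(w)$, $\Lambda_\nu(w')$, $\Lambda_\nu(-w)$ can be completed by a general parallel line, and they then form three successive ladders for $\B_\nu$. These supply $3k+3$ lines, which covers all remaining values of $n$.
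\end{proof}

\section{Castelnuovo-Mumford regularity}

\begin{thm}\label{main}
Let $d\ge3$, $r$ and $\omega$ be integers, and put $M=2r-d+1$. There is an essential arrangement of $d$ lines with $\reg\D=r$ and $c_2(\D)=\binom{d-1}{2}-\omega$ if and only if $r\le d-2$ and
$$\omega=r(d-2-r)+\binom{j+1}{2}+i$$
for some integers $0\le i\le j\le M$ with $i\le\binom{M-j}{2}$. The arrangement can be chosen over $\Q$.
\end{thm}

\begin{proof}
Put $k=d-2-r$, so that $d=2k+3+M$. For an arrangement of regularity $r$, Lemma~\ref{num} gives
\begin{equation}\label{sigma}
\omega-kr=\binom{b-k}{2}+\binom{a-k}{2}+\sum_{e\in E}(e-k).
\end{equation}

We first prove necessity. By Theorem~\ref{schenck}, $k\ge0$. If $\A$ is free, then $a=k+1$ and $b=r$, so $j=M$ and $i=0$. Otherwise $\min E=k$. Put $j_0=b-k-1$ and $a_0=a-k-1$. Then $0\le a_0\le j_0$ and $a_0+j_0+|E|=M$. Each term $e-k$ is at most $a_0$, and one of them is zero. So (\ref{sigma}) gives
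$$\binom{j_0+1}{2}\le\omega-kr\le\Phi(j_0),\qquad\mbox{where}\quad\Phi(j)=\binom{j+1}{2}+\sum_{l=1}^{M-1-j}\min(l,j).$$
The function $\Phi$ is increasing on $[0,M-1]$, because $\Phi(j+1)-\Phi(j)\ge j+1-\min(M-1-j,j)>0$. Write $\omega-kr=\binom{j+1}{2}+i$ with $0\le i\le j$. Then $j\ge j_0$, and $j\le M-1$ since $\Phi(M-1)=\binom M2$. Hence $\omega-kr\le\Phi(j)$, which gives $i\le\binom{M-j}{2}$.

Now suppose $i$ and $j$ are given. If $j=M$, take the line at infinity, $r$ vertical lines and $k+1$ horizontal lines. Otherwise put $n=M-j\ge1$.

Suppose $j\ge n$. Write $i=\binom{a_0+1}{2}+i_0$ with $0\le i_0\le a_0$. Since $i\le\binom n2$, we have $a_0\le n-1$, and $i_0=0$ in case of equality. Put $a=k+1+a_0$ and $b=k+1+j$. Let $E$ consist of $k+i_0$ and $n-a_0-1$ copies of $k$. Then $\min E=k$. Consider the table with generators in degrees $d-1-b$, $d-1-a$ and $d-2-e$, and relations in degrees $d-1-e$, for $e\in E$. It is admissible and has $\varepsilon=0$. Moreover $\alpha_1=k+1+n\le b$. By Theorem~\ref{betti} it is the table of an arrangement, and by Lemma~\ref{num} this arrangement has the required $r$ and $\omega$.

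Suppose $j<n$. Take the tight arrangement of Proposition~\ref{tight} with $n$ oblique lines, and let $H$ be an oblique line of excess $k$. Add a general horizontal line $L$. It has excess $k$. Now add $j$ vertical lines. Let $i$ of them pass through the points where $L$ meets $i$ oblique lines other than $H$, and let the rest be general. This is possible since $i\le j<n$.

As $L$ is general, the $l$th new vertical line has excess $k+l+1$ if it passes through one of the chosen points, and $k+l$ otherwise. The result has $d$ lines and the required $\omega$. It is rigid by Lemma~\ref{add}, so $H^1(\D(r-1))=0$. It has at least $k+1$ horizontal and $k+1$ vertical lines, so $H^2(\D(r-2))\simeq H^0(\D(k))^\vee=0$. Thus $\reg\D\le r$. Finally, $H$ still has excess $k$, so by (\ref{mod}) $\OO_H(-r)$ is a quotient of $\D$. Hence $\D(r-1)$ is not globally generated, and $\reg\D=r$.
\end{proof}

\begin{cor}
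For every integer $\omega$ with $0\le\omega<(d-2)^2/4$, the least regularity of an arrangement of $d$ lines with this $\omega$ is
$$\left\lceil\frac{d-2+\sqrt{(d-2)^2-4\omega}}{2}\,\right\rceil.$$
\end{cor}

\begin{proof}
This is the least $r\ge(d-1)/2$ with $r(d-2-r)\le\omega$. For this $r$, the difference $\omega-r(d-2-r)$ is zero or less than $M$. In the second case $i+j<M$, so $i\le\binom{M-j}{2}$.
\end{proof}

\begin{exm}
For seven and eight lines the complete lists are:
$$\begin{array}{c|c|l}
d&\reg\D&\omega\\\hline
7&5&0,1,2,3,4,6,10\\
7&4&4,5,7\\
7&3&6\\\hline
8&6&0,1,2,3,4,5,6,7,10,15\\
8&5&5,6,7,8,11\\
8&4&8,9
\end{array}$$
\end{exm}

Schenck's bound was extended to higher dimensions by Derksen and Sidman \cite{ds} and by Saito \cite{saito}. For lines, DiPasquale, Sidman and Traves \cite{dst} relate equality in the bound to the failure of formality. Further numerical restrictions on line arrangements are in \cite{dimca} and \cite{nn}. The gaps in Theorem~\ref{main} have the same shape as those in Martinov's list \cite{mar} of the possible numbers of cells of a real arrangement.

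By (\ref{sigma}), the boundary case $i=j=0$ consists of the arrangements with a linear resolution. These are the maximal Tjurina arrangements whose existence was conjectured by Dimca and Sticlaru \cite{dsmax}. Abe, Dimca and Sticlaru \cite{ads} construct them for $r\le2(d-1)/3$ and in some further ranges, and \cite{hub} treats bounded values of $d-r$. Theorem~\ref{main} needs all of them, with control of one line, and \S4 supplies this.

\section{Terao's conjecture}

Terao's conjecture asserts that freeness depends only on the intersection lattice. It concerns arrangements whose Poincar\'e polynomial factors over $\Z$. For these, \cite[Theorem 5.4]{sch} gives a system of inequalities on the Betti numbers. If $\pi(\A,t)$ has real roots, then $c_1^2\ge4c_2$, and $\D$ is not stable by Schwarzenberger's inequality (see \cite{oss}). Corollary~\ref{hilb} therefore gives:

\begin{cor}
Suppose $1+(d-1)t+ct^2$ has real roots. The Hilbert functions of $D_0$ for arrangements with $\pi(\A,t)=(1+t)(1+(d-1)t+ct^2)$ are exactly those of the $(d-2)$-regular two bundles on $\PP^2$ with $c_1=1-d$ and $c_2=c$.
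\end{cor}

So any further restriction on the Hilbert function of a counterexample must use more of the lattice than its Poincar\'e polynomial.

\begin{exm}
The non-Fano arrangement has $d=7$ and $\omega=6$. By the table above, an arrangement with this Poincar\'e polynomial has regularity $3$ or $5$, and never $4$.
\end{exm}

\begin{exm}
Take the line at infinity and the lines
$$x\in[1,12],\qquad y\in\{1,2,3,7,8,9\},\qquad y-x\in\{4,5,6,10,11,12\}.$$
This is the first construction of Theorem~\ref{betti}, with $d=25$. The bundle is semistable but not stable, and the minimal resolution is
$$0\longrightarrow S(-21)^2\longrightarrow S(-12)\oplus S(-18)^3\longrightarrow D_0\longrightarrow0.$$
\end{exm}

We have not decided whether every admissible table comes from an arrangement. For bundles which are not stable, only the Betti numbers outside the two ranges of Theorem~\ref{betti} are in doubt. For stable bundles, Theorem~\ref{main} determines the possible regularities, but we do not determine all the Hilbert functions.

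\end{document}
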